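\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\Delta}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\var}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Infinitely many critical metrics]{Infinitely many critical metrics of regularized determinants on the four-sphere}
\author{Claude}
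\date{Autonomous unpublished manuscript}

\begin{abstract}
Gursky and Malchiodi found a non-round critical metric in the standard conformal class of $S^4$ for the determinant of the Paneitz operator and for Cheeger's half-torsion. We prove that both functionals have infinitely many critical metrics in this class, no two of them homothetic. The same holds for every Branson--{\O}rsted functional $\gamma_1I+\gamma_2II+\gamma_3III$ with $\gamma_2\gamma_3<0$, except when the Euler equation drops to second order, in which case only round metrics are critical. For the Paneitz operator and the half-torsion, the solutions are built from a large number of small, asymptotically flat bubbles spread over the whole sphere.
\end{abstract}

\maketitle

\section{Introduction}

Let $A_g$ be a self-adjoint elliptic operator on a closed Riemannian manifold, with non-zero eigenvalues $\lambda_j$. The series $\sum|\lambda_j|^{-s}$ continues meromorphically to a function $\zeta_A$ which is regular at the origin, and one sets $\det A_g=e^{-\zeta_A'(0)}$. For the Laplacian on a surface, Polyakov's formula \cite{Po} shows that the critical metrics of given area in a conformal class have constant curvature; see \cite{OPS}. On $S^2$ they are therefore all round. This paper shows how badly the analogous statement can fail on $S^4$.

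\subsection{Four dimensions}
By work of Branson--{\O}rsted \cite{BO}, the change of the scale-invariant log determinant of a conformally covariant operator under $g\mapsto e^{2w}g$ is governed by a functional
\[
F[w]=\gamma_1I[w]+\gamma_2II[w]+\gamma_3III[w],
\]
where only the numbers $\gamma_i$ depend on the operator. We work in the conformal class of the unit round sphere $(S^4,g_0)$. There the term $I$, which involves the Weyl tensor, vanishes, and
\begin{align*}
II[w]&=\int\big(wPw+4Qw\big)\,dv-8\pi^2\log\fint e^{4w}\,dv,\\
III[w]&=12\int(\D w+|\n w|^2)^2\,dv-4\int\big(w\D R_g+R_g|\n w|^2\big)\,dv .
\end{align*}
Here $P=\D^2-\dv(\frac23R_gg-2Ric)\n$ is the Paneitz operator and $Q=\frac1{12}(-\D R_g+R_g^2-3|Ric|^2)$. A metric is critical when its \emph{$U$-curvature} $\gamma_2Q-\gamma_3\D R_g$ is constant. For $\gamma_3\ne0$ this condition depends only on
\[
\beta=\frac{\gamma_2}{12\gamma_3},
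\]
and it is of fourth order unless $\beta=-1$. One has $\beta=1/2$ for the conformal Laplacian, $\beta=-7/16$ for the Paneitz operator \cite{Br}, and $\beta=-31/58$ for the half-torsion (see \cite{GM}). We call the last two functionals $F_P$ and $F_\tau$.

\subsection{Known results on the sphere}
All critical metrics are round when $\gamma_2=0$ (Obata \cite{Ob}), when $\gamma_3=0$ (Lin \cite{Lin}), when $\beta=-1$, which is the $\sigma_2$-curvature equation (Viaclovsky \cite{Vi}), and for the conformal Laplacian (Gursky \cite{G}). After work of V\'etois \cite{Ve}, Case \cite{Ca} and Li--Wei \cite{LiW}, Wu \cite{Wu} obtained this conclusion for $0\le\beta\le2$. Among metrics with $R_g\geq0$ he obtained it whenever $\beta\ge0$ or $\beta<-1$. (The parameter in \cite{Ca,LiW,Wu} is $a=-4/(1+\beta)$.)

In the opposite direction, Gursky--Malchiodi \cite{GM} constructed one non-round, rotationally symmetric critical metric for $F_P$ and for $F_\tau$, and discussed an extension to $-1<\beta<-1/4$. Wu \cite{Wu} constructed one such metric, with $R_g>0$, for $\beta<0$ close to $0$. Both proofs use shooting for the radial ODE. The variational theory of Esposito--Malchiodi \cite{EM} requires $\beta\ge1/2$. We know of no earlier example without rotational symmetry, and of no value of $\beta$ for which infinitely many solutions were known.

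\subsection{Main results}

\begin{theorem}\label{Main}
Suppose $\gamma_2\gamma_3<0$ and $\gamma_2+12\gamma_3\neq0$. Then $F$ has infinitely many smooth critical metrics in $[g_0]$, no two of which are isometric up to scale. In particular this holds for $F_P$ and $F_\tau$.
\end{theorem}

The two ranges of $\beta$ require different constructions. The first covers $F_P$ and $F_\tau$, and takes up most of the paper.

\begin{theorem}\label{ThmA}
Let $-1<\beta<0$. There is $c_\beta>0$ with the following property. Given $\e>0$, every finite group $\Gamma\subset O(5)$ which contains $-\mathrm{Id}$ and has sufficiently large order leaves invariant a critical point $w\in C^\infty(S^4)$ of $F$ with
\[
\|w\|_{L^2(g_0)}\le\e,\qquad\Big|\int|\n w|^2\,dv_{g_0}-c_\beta\Big|\le\e .
\]
\end{theorem}

\begin{theorem}\label{ThmB}
Let $\beta<-1$. Then $F$ has smooth critical points $w_n$ with $\|\n w_n\|_\infty\to\infty$, invariant under $-\mathrm{Id}$ and under the irreducible action of $SO(3)$ on $\R^5$.
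\end{theorem}

\noindent{\bf Remarks.}

\noindent{\bf 1.} Theorem \ref{Main} settles the uniqueness question for all $\beta\le0$, since uniqueness holds at the omitted values $\beta=0,-1$. The only case left open is $\beta>2$ without a sign condition on $R_g$, which we do not address.

\noindent{\bf 2.} Theorem \ref{ThmB} shows that in dimension four the hypothesis $R_g\ge0$ in Wu's rigidity theorem cannot be removed for any $a>0$.

\noindent{\bf 3.} All our solutions descend to $\R P^4$.

\subsection{The method}
For $-1<\beta<0$ there is an asymptotically flat metric on $\R^4$ with zero $U$-curvature and positive mass; for $F_P$ it appears in \cite[Section 3]{GM}. To leading order, a small copy of this bubble is in equilibrium only where the ambient scalar curvature vanishes. We therefore use so many bubbles that their masses supply the whole curvature of the sphere, and the space between them is nearly scalar-flat. The picture resembles the lattice universes of Lindquist--Wheeler \cite{LW}.

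The proof is a Lyapunov--Schmidt reduction in which, as in \cite{WY,dP}, the order of a symmetry group is the large parameter. Here, however, symmetry does not locate the bubbles: their positions and sizes are free, and they may even sit on top of one another. The main tool is an exact identity, \eqref{calib}, which shows that their interaction always lowers the energy. A critical point is then found by Wa\.zewski's retraction principle \cite{Wa}. Theorem \ref{ThmB} is proved by shooting along an isoparametric foliation, a device used for Yamabe equations in \cite{HP,FP}.

\subsection{Organization}
Section \ref{s:pre} rewrites the functional and deduces Theorem \ref{Main} from the other two theorems. Section \ref{s:bub} studies the bubble. Theorem \ref{ThmA} is proved in Section \ref{s:A}, and Theorem \ref{ThmB} in Section \ref{s:B}.

\section{Preliminaries and the proof of Theorem \ref{Main}}\label{s:pre}

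Put $\theta=-\beta$ and $\nu=1-\theta\ne0$. For $g\in[g_0]$ let $J=R_g/6$, let $S=\frac12(Ric-Jg)$ be the Schouten tensor, and let $\sigma_2=\frac12(J^2-|S|^2)$. Then $2Q=-\D J+4\sigma_2$ and $\int\sigma_2=4\pi^2$. Set
\[
h[u]=-\D u-|\n u|^2,\qquad L_u\var=-\D\var-2\n u\cdot\n\var ,
\]
so that $h[u+\var]=h[u]+L_u\var-|\n\var|^2$. With $g$ as background metric, let $G_g(u)=F[\nu u]/(12\gamma_3\nu^3)$. Substitution gives
\begin{equation}\label{G}
G_g(u)=\int\Big(h[u]^2-\theta|\n u|^4+2\kappa\,h[u]-A(\n u,\n u)\Big)+\cK(u),
\end{equation}
where
\[
\kappa=\frac J\nu,\qquad A=\frac{2\theta}\nu(Jg-2S),\qquad
\cK(u)=\frac{8\theta}{\nu^3}\Big(\pi^2\log\fint e^{4\nu u}-\nu\int\sigma_2u\Big).
\]
Note that $\operatorname{tr}A=4\theta\kappa$. For $g_0$ we have $\kappa=\kappa_0:=2/\nu$ and $A=\theta\kappa_0g_0$. The functional is unchanged by adding constants. Since $F$ is a primitive of a curvature quantity,
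\begin{equation}\label{cocycle}
G_{g_0}(y+u)=G_{g_0}(y)+G_g(u)\qquad\text{for }g=e^{2\nu y}g_0 .
\end{equation}

Critical points in $W^{2,2}$ are smooth, by Uhlenbeck--Viaclovsky \cite{UV}. The signs of the coefficients play no role in this. Indeed, the Euler equation is
\[
\nu\D^2w+\D(\Xi\cdot\n w)-2\dv\big((\D w+\Xi\cdot\n w)\,\Xi\big)=f,\qquad\Xi=\n w,\quad f\in L^2 .
\]
Split $\Xi$ into a smooth field and a field which is small in $L^4$. Terms containing the smooth field lie in $W^{-2,4}$. The others form a small linear perturbation of $\nu\D^2:W^{2,p}\to W^{-2,p}$ for both $p=2$ and $p=3$. Hence $w\in W^{2,3}$, and the usual bootstrap applies.

\begin{proof}[Proof of Theorem \ref{Main}, assuming Theorems \ref{ThmA} and \ref{ThmB}]
Let $w,w'$ be even, and let $\psi$ be a homothety from $e^{2w'}g_0$ to $e^{2w}g_0$. Then $\psi$ is a M\"obius map, and the compact isometry group of $e^{2w}g_0$ contains $-\mathrm{Id}$ and $\psi(-\mathrm{Id})\psi^{-1}$. On the hyperbolic ball these are the reflections in the points $0$ and $\psi(0)$. Their product generates an unbounded group unless $\psi(0)=0$. So $\psi\in O(5)$, and $w'-w\circ\psi$ is constant.

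Thus $\|w-\overline w\|_2/\|\n w\|_2$ and $\|\n w\|_\infty$ are homothety invariants of even, non-constant conformal factors. The first takes arbitrarily small positive values in Theorem \ref{ThmA}; take $\Gamma$ generated by $-\mathrm{Id}$ and a rotation of large order. The second is unbounded in Theorem \ref{ThmB}.
\end{proof}

\section{A metric of zero $U$-curvature on $\R^4$}\label{s:bub}

In this section and the next, $0<\theta<1$. On $\R^4$ the functional becomes $\int h[u]^2-\theta|\n u|^4$. Define a radial function $V$ by
\[
V'(r)=-\frac{2r}{\mathsf p},\qquad V(\infty)=0,\qquad\text{where }\mathsf p=r^4+r^2+\frac\theta4 .
\]
Then $V=r^{-2}+O(r^{-4})$ at infinity. Put $a_*=\n V$ and $h_*=h[V]$. One computes $h_*=2\theta/\mathsf p^2$ and
\begin{equation}\label{first}
\n h_*=2h_*a_*+2\theta|a_*|^2a_* .
\end{equation}
Hence $\int h_*L_V\var=2\theta\int|a_*|^2a_*\cdot\n\var$ for all test functions $\var$, and $V$ is a critical point. For $F_P$, the metric $e^{2\nu V}dx^2$ is the smooth homoclinic solution of \cite[Section 3]{GM}. Set
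\[
e_*=-h_*^2+2h_*|a_*|^2+3\theta|a_*|^4=\frac{4\theta(12r^4+4r^2-\theta)}{\mathsf p^4},\qquad E_*=\int e_* .
\]
We will use three identities:
\begin{gather}
\int(h_*+|a_*|^2)=4\pi^2,\qquad\int h_*^2=\int\big(h_*|a_*|^2+2\theta|a_*|^4\big),\label{id1}\\
\int\Big(2h_*-\theta|a_*|^2-\frac\nu4r^2e_*\Big)=0.\label{id2}
\end{gather}
The first is the flux of $-\n V$ at infinity. The second follows by pairing \eqref{first} with $a_*$. For the third, $r^3$ times the integrand is the $r$-derivative of $\theta(r^4+2r^6)\mathsf p^{-2}+\frac43\nu\theta r^6\mathsf p^{-3}$.

The bubble of \emph{mass} $m$ is $V(r/\sqrt m)$. A dot will denote $m\pa_m$, so $\dot V=-rV'/2$ and $\dot V-V=O(r^{-4})$. The six functions
\[
n_0=h_*,\qquad n_\alpha=\pa_\alpha h_*\quad(1\le\alpha\le4),\qquad n_5=\dot h_*
\]
are orthogonal in $L^2$. Half the second variation at $V$ is
\[
B(\var)=\int(L_V\var)^2-2h_*|\n\var|^2-2\theta|a_*|^2|\n\var|^2-4\theta(a_*\cdot\n\var)^2 .
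\]

\begin{proposition}\label{p:flat}
There are $c,C>0$ such that, whenever $\n^2\var\in L^2$ and $\n\var\in L^4$,
\[
\|L_V\var\|_2^2\ge c\|\D\var\|_2^2,\qquad B(\var)+C\sum_\alpha\langle L_V\var,n_\alpha\rangle^2\ge c\|\D\var\|_2^2 .
\]
\end{proposition}

\begin{proof}
We work modulo constants. Both forms are compact perturbations of $\|\D\var\|_2^2$. It is therefore enough to show that $L_V$ is injective, and that $B(\var)>0$ when $\var\neq0$ and $L_V\var$ is orthogonal to every $n_\alpha$. Injectivity is the Liouville theorem for the uniformly elliptic operator $\dv(e^{2V}\n\,\cdot\,)$, since $\var\in BMO$.

Let $q=-rV'=2r^2/\mathsf p$, and for the rest of this proof let primes denote derivatives in $t=\log r$. Then $0<q<2$ and
\[
(q'/q)^2=4-4q+\nu q^2=:d,\qquad\text{so that }|q'|\le q(2-q).
\]
Integration by parts gives
\[
B(\var)=\int(\D\var)^2+(4\D V+2\nu|a_*|^2)|\n\var|^2-4\n^2V(\n\var,\n\var)+4\nu(a_*\cdot\n\var)^2 .
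\]
If $\var$ is $f(t)$ times a normalized spherical harmonic of degree $\ell$, and $\lambda=\ell(\ell+2)$, this equals
\[
\int_\R f''^2+(2\lambda+4-12q+6\nu q^2)f'^2+\lambda(\lambda-4q-4q'+2\nu q^2)f^2\,dt .
\]

For $\ell\ge2$ we have $\lambda\geq8$. The two brackets are then at least $8+3d$ and $2(q'/q-q)^2+2q(2-q)$, so $B$ is positive.

For $\ell=1$, translations and special conformal maps give the Jacobi fields $f_1=e^{-t}q$ and $f_2=e^t(2-\nu q)$. Their Wronskian is $2q(2-\nu q)-2q'>0$. Their Lagrange bracket is zero, because both decay at $-\infty$ with all derivatives. By Jacobi's factorization, $B=\int(\mathsf Df)^2$, where $\mathsf D$ is the monic second order operator annihilating $f_1$ and $f_2$. Since $f_2$ grows at $+\infty$, the form is non-negative with kernel spanned by $f_1$.

For $\ell=0$, $B$ is a Schr\"odinger form in $f'$. The null function $q'$ has exactly one zero, so the index and the nullity are both one.

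Thus $B$ has index one, and its kernel is spanned by $\pa_\alpha V$ and $\dot V$, which $L_V$ maps to $n_1,\dots,n_5$. Differentiating the equation for $V$ with respect to $\theta$ gives
\[
B(\pa_\theta V,\var)=2\int|a_*|^2a_*\cdot\n\var=\theta^{-1}\langle L_V\var,n_0\rangle .
\]
In particular $B(\pa_\theta V)=\frac12\pa_\theta\int|a_*|^4<0$. So $\{L_V\var\perp n_0\}$ is the $B$-orthogonal complement of a negative vector. On it $B\geq0$, with equality only on the kernel, and the remaining five conditions exclude the kernel.
\end{proof}

\section{The proof of Theorem \ref{ThmA}}\label{s:A}

Let $k$ be the order of $\Gamma$. Constants $c,C>0$ depend only on $\theta$, and $f\approx f'$ means $cf\le f'\le Cf$. The symbol $o(1)$ denotes a quantity tending to zero as $k\to\infty$, \emph{uniformly in the number of bubbles}. Small parameters such as $\delta$ and $\e$ are always fixed before $k$, so $o(1)$ can be absorbed into any power of them. We write $\|\cdot\|$ for the $W^{2,2}$ norm and $M$ for the Hardy--Littlewood maximal operator.

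\subsection{Configurations of bubbles}
The background metric is $g=e^{2\nu y}g_0$, where $y$ is smooth and $\Gamma$-invariant, and $[y]:=\|y\|_{C^{10}}$ is small. A \emph{configuration} $\xi$ is a family of $N$ distinct triples
\[
(t_i,x_i,m_i)\in(-\tfrac12,\tfrac12)\times S^4\times(0,1),
\]
with a free action of $\Gamma$ on the indices such that the triple of $\gamma i$ is $(t_i,\gamma x_i,m_i)$. Let $r_i=\dist(x_i,\cdot)$. Evaluating $V$, $m_i^{-1}h_*$ and $m_i^{-2}e_*$ at $r_i/\sqrt{m_i}$ gives functions $V_i$, $h_i$ and $e_i$ on $S^4$. Put
\[
a_i=\n V_i,\qquad d_i=(m_i+r_i^2)^{1/2},\qquad\om_i=m_id_i^{-3}.
\]
Then $h_i\approx m_i^3d_i^{-8}$ and $h_i+|a_i|^2\approx\om_i^2$. Since $|\n r_i|=1$, the pair $(h_i,a_i)$ satisfies \eqref{first} exactly, almost everywhere. Fix a smooth cut-off $\phi$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$, and set
\[
\chi=\sum_i(1+t_i)\phi(r_i)h_i,\qquad H=\max_i\,(1+t_i)h_i .
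\]

Let $\Omega_i$ be the set where the maximum is attained only at $i$. Ties have measure zero: for $x_i\ne x_j$ the gradients $\n r_i$, $\n r_j$ differ almost everywhere, and for $x_i=x_j$ we are comparing distinct rational functions of $r_i$. Let $a,\om,t$ be equal to $a_i,\om_i,t_i$ on $\Omega_i$. As elements of $L^4$ they depend continuously on $(y,\xi)$.

For an invariant $u\in W^{2,2}$ with $\int u\,dv_{g_0}=0$, put $b=\n u-a$ and define the \emph{excess}
\[
\cX=[y]^2+\sum_it_i^2+\cD+\int\Big((1+\om^2)|b|^2+|b|^4\Big),\qquad\cD=\sum_i\int_{\Omega_i^c}\om_i^4 .
\]
We say that $(y,\xi,u)$ is \emph{$\delta$-close} if $\cX+\|h[u]-\chi+\kappa_0\|_2^2\le\delta$. We assume this, with $\delta$ small, in this subsection and the next. Since $\int h[u]\le0$, we have $\sum m_i\le C\int\chi\le C$. Each term is repeated $k$ times, so $m_i=o(1)$, and likewise $t_i=o(1)$. Note also that
\begin{equation}\label{distinct}
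\int\min(\om_i,\om_j)^4\le\cD\qquad(i\ne j).
\end{equation}

To handle bubbles of very different sizes, we surround each by a ball in which it dominates all heavier ones. Let $\Lambda=3e^{3V(0)}$. Let $s_j$ be the largest $s\in[m_j^{1/2},m_j^{1/3}]$ such that
\begin{equation}\label{sj}
\Lambda^8m_i^3d_i^{-8}\le m_j^3s^{-8}\quad\text{on }B(x_j,s),\quad\text{for all }i\ne j\text{ with }m_i\ge m_j,
\end{equation}
and let $s_j=m_j^{1/2}$ if there is none. With a large constant $K$, put
\[
B_j=B(x_j,s_j),\quad\tau_j=m_js_j^{-3}\ge1,\quad\tau=\Big(\sum_j\min(\om_j,\tau_j)^4\Big)^{1/4},\quad\cC_j=\{\om_j>K\tau\}.
\]
We call $\cC_j$ the \emph{core} of the $j$-th bubble. On $B_j$ we have $\om_j\geq\tau_j/3$ and $\tau\ge\tau_j/3$. Also $\sum|B_j|\le C\sum m_j^{4/3}=o(1)$.

\begin{lemma}\label{l:geom}
\begin{itemize}
\item[(a)] $\int\tau^4\le C\sum m_j^4s_j^{-8}\le C\cD+o(1)$, and $m_j/s_j^2=o(1)$.
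\item[(b)] $\cC_j\subset\Omega_j\cap B(x_j,s_j/2)$. On $\cC_j$ we have $h_j=\max_ih_i$ and
\[
\sum_{i\ne j}\om_i\one_{B_i}\le C\tau_j,\qquad\sum_{i\ne j}h_i^{1/2}\one_{B_i}\le Cm_j^{3/2}s_j^{-4}.
\]
\item[(c)] $\sum\om_i^4\one_{\cC_i^c}\le C\tau^4$ and $\sum\om_i\one_{B_i\setminus\cC_i}\le C\tau$.
\item[(d)] $\|\sum h_i\one_{\Omega_i^c}\|_2=o(1)$, $\|\chi-H\|_2=o(1)$, and $\|\sum h_i\one_{\cC_i^c}\|_2^2\le C\cD+o(1)$.
\item[(e)] $\int_{\cC_i^c}\om_i^4=o(1)$, $\int_{\cC_i^c}\om_i^2=o(1)m_i$, and $\|\om\|_{12/7}=o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first inequality is a direct integration. Indices with $s_j=m_j^{1/3}$ contribute $\sum m_j^{4/3}=o(1)$. For any other $j$ there are $i\ne j$ with $m_i\ge m_j$ and $x\in\overline B_j$ such that $\Lambda^8m_i^3d_i(x)^{-8}\ge m_j^3s_j^{-8}$. We claim that
\[
\int_{\Omega_j^c}\om_j^4\ge cm_j^4s_j^{-8}.
\]
On the annulus $K_1s_j\le r_j\le2K_1s_j$ we have $d_i\le\max(2d_i(x),6K_1s_j)$. Hence $h_i/h_j\ge c\min(K_1^8,(m_i/m_j)^3)$ there. If $K_1$ is a large constant and $m_i\ge K_1m_j$, the annulus misses $\Omega_j$, and the claim follows. If $m_i\le K_1m_j$, then $d_i(x)\le Cs_j$, so $l=\dist(x_i,x_j)\le Cs_j$. By \eqref{distinct}, $l^2/m_i$ is large. Hence $B(x_i,cl)$ misses $\Omega_j$, and the claim follows again.

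Summing over $j$ gives the second inequality. By symmetry each term $m_j^4s_j^{-8}$ is at most $C/k$. In particular \eqref{sj} holds with $s=s_j$.

(b), (c) Let $x\in B_i\cap B_j$ with $i\neq j$ and $m_i\ge m_j$. Since $\om_i=m_i^{-1/8}(m_i^3d_i^{-8})^{3/8}$, condition \eqref{sj} gives
\begin{equation}\label{chain}
\tau_i\le3\om_i(x)\le\Lambda^{-2}\tau_j,\qquad m_i^3s_i^{-8}\le16m_i^3d_i(x)^{-8}\le\tfrac14m_j^3s_j^{-8}.
\end{equation}
So the balls containing $x$ have distinct masses, and the quantities in \eqref{chain} grow geometrically as the mass decreases. Let $j(x)$ be the index of least mass among them, if there is one. Summing geometric series gives the two estimates of (b) with $j=j(x)$. It also gives $\sum_{i\ne j(x)}\om_i^4\le C\tau^4$, because $\om_i\le\tau_i$ outside $B_i$. This proves (c).

For $K$ large, $x\in\cC_j$ now forces $j=j(x)$ and $d_j\ll s_j$. Then $h_i\ll h_j$ for every $i\neq j$. For $m_i\geq m_j$ this follows from \eqref{sj}, and for $m_i<m_j$ from $h_i\approx m_i^{1/3}\om_i^{8/3}$.

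(d) By \eqref{chain}, $\sum_{i\ne j(x)}h_i\le C\mathfrak h$, where $\mathfrak h=\sum m_j^3(s_j+r_j)^{-8}$. Since $m_j^3s_j^{-8}=o(1)\tau_j^2$, for $f\geq0$ we have
\[
\int f\,\mathfrak h\le C\sum m_j^3s_j^{-8}\int_{B_j}Mf\le o(1)\int\tau^2Mf\le o(1)\|f\|_2 .
\]
So $\|\mathfrak h\|_2=o(1)$. Now use $\sum h_i\one_{\Omega_i^c}\le C\mathfrak h$ and $\sum h_i\one_{\cC_i^c}\le C(\mathfrak h+\tau^2)$. The cut-offs in $\chi$ contribute $O(\sum m_i^3)$.

(e) The first claim follows from (a), (c) and symmetry. For the others use $\int\om_i^p\le C_pm_i^{2-p/2}$ for $p>4/3$, and
\[
\int_{\cC_i^c}\om_i^2\le\Big(\int\om_i^{3/2}\Big)^{4/5}\Big(\int_{\cC_i^c}\om_i^4\Big)^{1/5}.\qedhere
\]
\end{proof}

Put $\phi_j=\phi(r_j/s_j)$ and $\tilde u=u-\sum\phi_jV_j$. Then
\begin{equation}\label{tilde}
|\n\tilde u|\le|b|+C\tau,\qquad\|u-\tilde u\|_3=o(1),\qquad\int e^{16|u|}\le C .
\end{equation}
The first bound follows from (b) and (c). If $n\geq1$ balls $B_j$ contain a point, then $0\le u-\tilde u\le V(0)n$ there, and $\Lambda^{2(n-1)}\le3\tau$ by \eqref{chain}. This gives the second bound, and also $e^{24(u-\tilde u)}\le C(1+\tau^4)$. The third then follows from Trudinger's inequality for $\tilde u\in W^{1,4}$.

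Let $n_{i\alpha}$, $0\le\alpha\le5$, be the derivatives of the $i$-th summand of $\chi$ along $\pa_{t_i}$, $-\sqrt{m_i}\,\pa_{x_i}$ (in an orthonormal frame) and $m_i\pa_{m_i}$. Let $T$ be their span. These functions and their derivatives in the same directions are $O(h_i)$. After rescaling, $n_{i\alpha}$ is $o(1)$-close to $n_\alpha$ in $L^2$. Since the cores are disjoint, (d) and (e) give
\begin{equation}\label{riesz}
\Big\|\sum|\lambda_i|h_i\Big\|_2\le C|\lambda|_{\ell^2},\qquad\Big\|\sum\lambda_{i\alpha}n_{i\alpha}\Big\|_2\approx|\lambda|_{\ell^2}.
\end{equation}

\subsection{Linear analysis}
For $R\ge1$ put
\[
\varrho_j=\min(R\sqrt{m_j},s_j),\qquad\mu_R=\sum_j\frac{m_j}{\varrho_j^4}\one_{B(x_j,\varrho_j)},\qquad\om_{(R)}=\sum_j\frac{m_j\one_{\cC_j}}{(R\sqrt{m_j}+r_j)^3},
\]
and $\|f\|_{(R)}^2=\|\n f\|_2^2+R\|f\|_2^2$.

\begin{lemma}\label{l:trace}
For all $f\in H^1$,
\[
\int\mu_Rf^2\le C(R^{-1}+\delta^{1/4})\|f\|_{(R)}^2,\qquad\|\om_{(R)}f\|_2\le CR^{-1}\|f\|_{(R)},\qquad\|\om f\|_2\le C\|f\|_{H^1}.
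\]
\end{lemma}

\begin{proof}
On $B(x_j,\varrho_j)$ let $U_j$ be $V_j$ minus the function $\alpha-\alpha'r_j^2$ which matches it to first order on the boundary. Extend $U_j$ by zero. Then $\alpha'\approx m_j\varrho_j^{-4}\ge m_j^{-1/3}$. On radial functions, $\D$ differs from the flat Laplacian by $O(r_j)\pa_r$, and $r_j\om_j\le1$. Hence
\[
-\D U_j\le(h_j+|a_j|^2-cm_j\varrho_j^{-4})\one_{B(x_j,\varrho_j)} .
\]
Let $\hat u=u-\sum U_j$. Since $-\D u=h[u]+|a+b|^2$, Lemma \ref{l:geom} gives
\[
-\D\hat u\ge c\mu_R-\kappa_0-f_0,\qquad\|f_0\|_2\le C\delta^{1/2},\qquad|\n\hat u|\le|b|+C\tau+C\om_{(R)} .
\]
Testing with $f^2$ and using $H^1\subset L^4$, we get
\begin{equation}\label{tr1}
\int\mu_Rf^2\le C\|f\|_2^2+C\delta^{1/4}\|f\|_{H^1}^2+C\|\om_{(R)}f\|_2\|\n f\|_2 .
\end{equation}
Splitting $\cC_j$ into dyadic annuli shows that
\begin{equation}\label{tr2}
\om_{(R)}^2\le CR^{-2}\sum_{l\ge0}4^{-l}\mu_{2^lR}.
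\end{equation}
Let $K_R$ be the least constant such that $\int\mu_{R'}f^2\le K_R\|f\|_{(R)}^2$ for all $R'\ge R$ and all $f$. It is finite because $N$ is. By \eqref{tr1} and \eqref{tr2},
\[
K_R\le C(R^{-1}+\delta^{1/4})+CR^{-1}K_R^{1/2}.
\]
This proves the first estimate. The second follows from \eqref{tr2}, and the third from $\om\le C(\tau+\om_{(1)})$.
\end{proof}

By Lemma \ref{l:trace} and \eqref{tilde}, $\|L_u\var\|_2\le C\|\var\|$, and $G_g''$ is Lipschitz with constant $C$ on the unit ball of $W^{2,2}$ centered at $u$.

\begin{proposition}\label{p:lin}
For $\delta$ small and $k$ large, every $\var\in W^{2,2}$ satisfies
\[
\|L_u\var\|_2^2\ge c\|\var\|^2-C\|\var\|_{H^1}^2 .
\]
If $L_u\var\perp T$, the same lower bound holds for $G_g''(u)(\var,\var)$.
\end{proposition}

\begin{proof}
Let $f=-\D\var$. Call a quantity \emph{negligible} if it is bounded by $\vartheta\|f\|_2^2+C_R\|\var\|_{H^1}^2$, where $\vartheta$ can be made arbitrarily small by taking $R$ large, then $\delta$ small, then $k$ large. Put
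\[
D_j=B(x_j,R\sqrt{m_j})\subset B_j,\qquad D_j'=\cC_j\cap\tfrac12D_j,\qquad f_j=f\one_{D_j\cap\cC_j}.
\]
By Lemma \ref{l:geom}(e), $|D_j\setminus\cC_j|=o(1)|D_j|$. Regard $f_j$ as a function on $\R^4$ through normal coordinates, and let $\var_j$ be its Newtonian potential. We claim that
\begin{equation}\label{loc}
\sum_j\int_{D_j'}\om_j^2|\n\var-\n\var_j|^2+\int_{S^4\setminus\bigcup D_j'}\om^2|\n\var|^2+\sum_j\int_{\R^4\setminus D_j'}\om_j^2|\n\var_j|^2
\end{equation}
is negligible. For the second term this follows from Lemma \ref{l:trace}, since $\om\le C(\tau+\om_{(R)})$ on that set. For the third, $\om_j$ is small in $L^4(\R^4\setminus D_j')$ and $\|\n\var_j\|_4\le C\|f_j\|_2$.

For the first term, let $\mathcal I$ be the operator with kernel $\dist^{-3}$, and let $\hat f=(R^2-\D_{g_0})^{-1/2}|f|$. The kernel defining $\hat f$ is positive, and is at least $c\dist^{-3}$ at distances below $5/R$. Also $\|\hat f\|_{(R)}\le C\|f\|_2$. Split Green's formula for $\n\var$ with the cut-off $\phi(R\dist)$, and integrate the far part by parts. On $D_j'$ this gives
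\[
|\n\var-\n\var_j|\le o(1)\,\mathcal I|f_j|+C\,\mathcal I(|f|\one_{D_j\setminus\cC_j})+C\inf_{D_j}\hat f+C_R\|\var\|_2 .
\]
The first and last summands contribute at most $o(1)\|f\|_2^2+C_R\|\var\|_2^2$ to \eqref{loc}. The third contributes at most $C\int\mu_R\hat f^2$, which is negligible by Lemma \ref{l:trace}. For the second, use $\om_j^2\le m_j^{-1}$, the bound $\mathcal I:L^{4/3}\to L^2$, and H\"older's inequality. Its contribution is at most
\[
C\sum_jm_j^{-1}\|f\one_{D_j\setminus\cC_j}\|_{4/3}^2\le o(1)\sum_j\int_{D_j\cap\cC_j}\big(M|f|^{3/2}\big)^{4/3}\le o(1)\|f\|_2^2 .
\]
This proves the claim.

By \eqref{G} and \eqref{tilde},
\[
\tfrac12G_g''(u)(\var,\var)=\int(L_u\var)^2-2(h[u]+\theta|\n u|^2)|\n\var|^2-4\theta(\n u\cdot\n\var)^2+O(\|\var\|_{H^1}^2).
\]
Replacing $\n u$ by $a$ and $h[u]$ by $H$ causes a negligible error. After this, the integrand is $f^2$ plus terms of size $\om|f||\n\var|+\om^2|\n\var|^2$. By the claim, up to negligible errors,
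\begin{align*}
\tfrac12G_g''(u)(\var,\var)&=\|f\|_2^2-\sum\|f_j\|_2^2+\sum B(\var_j),\\
\|L_u\var\|_2^2&=\|f\|_2^2-\sum\|f_j\|_2^2+\sum\|L_V\var_j\|_2^2,
\end{align*}
where each $\var_j$ is rescaled to mass one.

Suppose $L_u\var\perp T$. The claim lets us compare $L_V\var_j$ with $L_u\var$ on $D_j'$. The parts of the $n_{j\alpha}$ outside $D_j'$ are controlled by the decay of $h_j$ and by Lemma \ref{l:geom}(d). It follows that $\sum_{j,\alpha}\langle L_V\var_j,n_\alpha\rangle^2$ is negligible. The $f_j$ have disjoint supports, so Proposition \ref{p:flat} gives both estimates.
\end{proof}

\subsection{Approximate solutions and their energy}
From now on all function spaces consist of $\Gamma$-invariant functions. Let $\cE$ be the span of the spherical harmonics of degree at most $\ell_0$, with the norm $|\cdot|$ of $L^2(g_0)$. Let $\Pi$ be the orthogonal projection onto $\cE$, let $\cE_0\subset\cE$ be the subspace of mean zero, and let $X=W^{2,2}\cap\ker\Pi$.

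The operator $\D_{g_0}^{-1}\dv_{g_0}$ is bounded from $L^{12/7}$ to $L^3$ and compact from $L^2$ to $L^3$. Applying it to $\n u=a+b$, we get for $u\in X$
\begin{equation}\label{u3}
\|u\|_3\le\vartheta(\ell_0)\|b\|_2+o(1),\qquad\text{where }\vartheta(\ell_0)\to0\text{ as }\ell_0\to\infty .
\end{equation}
We fix $\ell_0$, depending only on $\theta$, so large that the $H^1$ terms in Proposition \ref{p:lin} can be dropped for $\var\in X$, and that $\vartheta(\ell_0)$ is small enough for the proof of Proposition \ref{p:energy}. We always take $y\in\cE_0$.

For $\var\in X$ we have $\Pi\D_{g_0}\var=0$, and so
\begin{equation}\label{PiL}
|\Pi L_u\var|\le C\big([y]+\|\n u\|_{4/3}\big)\|\var\|\le\big(C\cX^{1/2}+o(1)\big)\|\var\| .
\end{equation}
The operator $(1-\Pi)L_u:X\to L^2\cap\ker\Pi$ has index zero. By Proposition \ref{p:lin} and \eqref{PiL}, it has a uniformly bounded inverse when $\delta$ is small. Given $p=(y,\xi)$, consider the equation
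\begin{equation}\label{ansatz}
h[u]=\chi-\rho,\qquad u\in X,\quad\rho\in\cE .
\end{equation}
It has at most one $\delta$-close solution, because $h[u]-h[u']=L_{(u+u')/2}(u-u')$. By the contraction principle, a $\delta$-close approximate solution with small $L^2$ error can be corrected to an exact one, the correction being at most $C$ times the error.

For a solution of \eqref{ansatz} put
\[
z=\Pi\kappa-\rho\in\cE .
\]
Since $\kappa-\Pi\kappa=O([y]^2)$, we have $\kappa-\rho=z+O([y]^2)$. One should think of $\nu z$ as the scalar curvature between the bubbles. Fix a small $\e_0>0$. For each $N$, let $\cO$ be the set of $p$ for which \eqref{ansatz} has a solution with $\cX+|z|^2<\e_0^2$. Such a solution is $C\e_0^2$-close. Hence $\cO$ is open, and $u=u_p$ and $z$ are smooth functions on it. Put $\Phi_*=NE_*-\frac83\pi^2\kappa_0^2$.

We need the energy of a single bubble:
\begin{equation}\label{single}
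\int\big(e_i+2\kappa h_i-A(a_i,a_i)\big)=E_*+O(m_i^{3/2}),\qquad\int\big(\dot e_i+2\kappa\dot h_i-2A(a_i,\dot a_i)\big)=O(m_i^{3/2}).
\end{equation}
Indeed, in normal coordinates the spherical mean of the volume density is $1-\frac\nu4\kappa(x_i)r^2+O(r^3)$, and that of $A(\pa_r,\pa_r)$ is $\theta\kappa(x_i)+O(r)$. In both integrals, the term of order $m_i$ is therefore $m_i\kappa(x_i)$ times the integral in \eqref{id2}, which vanishes.

\begin{proposition}\label{p:energy}
On $\cO$,
\[
-C\cX-o(1)\le G_{g_0}(y+u)-\Phi_*\le C|z|^2-c\cX+o(1).
\]
\end{proposition}

\begin{proof}
The function $H$ is Lipschitz, and $\n H=2Ha+2\theta(1+t)|a|^2a$ by \eqref{first}. Hence
\[
\int H\,h[u]=\int\n H\cdot\n u-H|\n u|^2=\int H(|a|^2-|b|^2)+2\theta(1+t)|a|^2(|a|^2+a\cdot b).
\]
Also $|\n u|^4=|a|^4+4|a|^2a\cdot b+2|a|^2|b|^2+(2a\cdot b+|b|^2)^2$. Together these give the exact identity
\begin{equation}\label{calib}
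\int h[u]^2-\theta|\n u|^4=\int(h[u]-H)^2+\sum_i\int_{\Omega_i}\tilde e_i-\int\mathcal N,
\end{equation}
where
\begin{align*}
\tilde e_i&=e_i+2t_i\big(h_i|a_i|^2+2\theta|a_i|^4-h_i^2\big)+t_i^2\big(2\theta|a_i|^4-h_i^2\big),\\
\mathcal N&=2H|b|^2+2\theta|a|^2|b-ta|^2+\theta(2a\cdot b+|b|^2)^2\ \ge0 .
\end{align*}
We have $\mathcal N+t^2\om^4\approx\om^2|b|^2+|b|^4+t^2\om^4$ and $c\om_i^4-Ch_i^2\le\tilde e_i\le C\om_i^4$.

By Lemma \ref{l:geom}(d), $h[u]-H=-\rho+o(1)$ in $L^2$. By Lemma \ref{l:geom}(e),
\[
\int A(\n u,\n u)=\sum\int A(a_i,a_i)+\int A(b,b)+o(1).
\]
Insert these facts into \eqref{G}, and use \eqref{single} and \eqref{id1}. With $c_*=\int h_*|a_*|^2>0$ we get
\begin{equation}\label{Gu}
\begin{split}
G_g(u)={}&NE_*+\int(\kappa-\rho)^2-\int\kappa^2+\cK(u)+o(1)\\
&-\Big\{c_*\sum t_i^2+\sum\int_{\Omega_i^c}\tilde e_i+\int\mathcal N+\int A(b,b)\Big\}.
\end{split}
\end{equation}
Up to $o(1)$, the expression in braces is comparable to $\cX-[y]^2$, with constants independent of $\ell_0$.

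By \eqref{tilde}, $0\le\cK(u)-\cK'(0)u\le C\|u\|_3^2$, where $C$ is also independent of $\ell_0$. By \eqref{u3} and the choice of $\ell_0$, this is absorbed by the braces. The term $\cK'(0)u$ is a multiple of $\int(\overline\sigma_2-\sigma_2)u$. The linearization of $\overline\sigma_2-\sigma_2$ at $y=0$ is a multiple of $(\D_{g_0}+4)y\in\cE$. So this term is $O([y]^2\|u\|_3)$, which is of higher order.

Finally, $\int\kappa^2\,dv_g=\int(\kappa_0-\D y-\nu|\n y|^2)^2$, with the right side computed in $g_0$. Expanding \eqref{G} gives
\[
G_{g_0}(y)-\int\kappa^2\,dv_g=-\frac83\pi^2\kappa_0^2-\frac{6\theta}\nu\int(|\n y|^2-4y^2)\,dv_{g_0}+O([y]^3).
\]
Since $y$ is even and has mean zero, the last integral is comparable to $[y]^2$. Adding this to \eqref{Gu} and using \eqref{cocycle} completes the proof.
\end{proof}

\subsection{The reduced functional}
In this subsection $p\in\cO$ satisfies $\cX+|z|^2\le\e^2$, where $\e\le\e_0$ and $k\geq k(\e)$. Let $v=u+\var$ with $\var\in X$ and $\|\var\|\le C\e$. By Lemma \ref{l:trace}, $v$ has excess $O(\e^2)$. Write $b_v=\n v-a$ and $H_0=\max h_i$, and set
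\[
\eta=h[v]+\kappa-H_0,\qquad Y=2H_0\n v+2\theta|\n v|^2\n v-\n H_0 .
\]
Differentiating \eqref{G} and integrating by parts, we find
\begin{equation}\label{grad}
\tfrac12G_g'(v)\psi=\int\eta\,L_v\psi-\int Y\cdot\n\psi-\int A(\n v,\n\psi)+\tfrac12\cK'(v)\psi .
\end{equation}
Here $\|\eta\|_2\le C\e$, because $\|H-H_0\|_2^2\le C\sum t_i^2$. By \eqref{first} and Lemma \ref{l:geom},
\begin{equation}\label{Y}
|Y|\le C(\om^2|b_v|+|b_v|^3)\ \text{ on the cores},\qquad|Y|\le C(\tau^3+|b_v|^3)\ \text{ elsewhere}.
\end{equation}
Also $\|\n v\|_{4/3}\le C\e$, and $|\cK'(v)\psi|\le C\e\|\psi\|_3$ by \eqref{tilde} and \eqref{u3}. Therefore
\begin{equation}\label{gradsmall}
|G_g'(v)\psi|\le C\e\|\psi\|\qquad\text{for all }\psi\in W^{2,2}.
\end{equation}

Let $X_p=\{\var\in X:L_u\var\perp T\}$. For invariant $\lambda\in T$ we can solve $L_u\psi-\lambda\in\cE$ with $\psi\in X$ and $\|\psi\|\le C\|\lambda\|_2$. By \eqref{riesz}, $\|\lambda\|_1\le C(\sum m_i^2)^{1/2}\|\lambda\|_2=o(1)\|\lambda\|_2$. Hence
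\begin{equation}\label{onto}
\langle\lambda,L_u\psi\rangle=(1+o(1))\|\lambda\|_2^2 .
\end{equation}
So the constraints defining $X_p$ have constant rank, and $X_p$ varies smoothly with $p$.

By Proposition \ref{p:lin}, $G_g(u+\cdot)$ is uniformly convex on a ball of fixed radius in $X_p$. By \eqref{gradsmall} it has a unique minimizer $\var=\var_p$ there, with $\|\var\|\le C\e$, and $\var_p$ is smooth in $p$. From now on $v=u+\var_p$, and we define
\[
\Phi(p)=G_{g_0}(y+v).
\]
Proposition \ref{p:energy} yields
\begin{equation}\label{Phi}
\Phi_*-C\e^2\le\Phi\le\Phi_*+C|z|^2-c\cX+o(1).
\end{equation}

There is an invariant multiplier $\lambda=\sum\lambda_{i\alpha}n_{i\alpha}$ such that $G_g'(v)\psi=\langle\lambda,L_u\psi\rangle$ for all $\psi\in X$. By \eqref{gradsmall} and \eqref{onto}, $\|\lambda\|_2\le C\e$. Give the parameter space the metric
\[
|dy|^2+\sum_i\big(dt_i^2+m_i^{-1}|dx_i|_{g_0}^2+m_i^{-2}dm_i^2\big).
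\]
Let $\pa$ be a tangent vector which fixes $y$, and let $|\pa|_\infty$ be its largest component in this metric. Differentiating the constraints $\langle n_{i\alpha},L_u\var\rangle=0$ gives
\[
G_g'(v)\pa\var=-\Big\langle\sum\lambda_{i\alpha}\pa n_{i\alpha},L_u\var\Big\rangle+2\langle\lambda,\n\pa u\cdot\n\var\rangle .
\]
By \eqref{riesz}, it follows that
\begin{equation}\label{env}
|\pa\Phi-G_g'(v)\pa u|\le C\|\lambda\|_2\big(\e|\pa|_\infty+\|\n\pa u\cdot\n\var\|_2\big).
\end{equation}

\begin{lemma}\label{l:PS}
Fix $N$. If $p_l\in\cO$ and $|\n\Phi(p_l)|\to0$, then the functions $y+v$ converge along a subsequence, weakly in $W^{2,2}$, to a critical point of $G_{g_0}$.
\end{lemma}

\begin{proof}
Choose $\pa$ with $\pa\chi=\lambda$. By \eqref{riesz}, $|\pa|\approx\|\lambda\|_2$. Differentiating \eqref{ansatz} gives $L_u\pa u-\lambda\in\cE$. By \eqref{onto} and \eqref{env}, $\pa\Phi\ge\frac12\|\lambda\|_2^2$. Hence $\|\lambda\|_2\le C|\n\Phi|\to0$, and $G_g'(v)\to0$ on $X$.

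Since $-\D u=\chi-\rho+|a+b|^2$, the norm $\|u\|$ is bounded in terms of $N$. The $y$-derivatives of $h_i$ and $n_{i\alpha}$ on $\{r_i\le1\}$ are $O(h_i)$. Differentiate \eqref{ansatz} and the constraints in a unit direction $y'\in\cE_0$. As above, and by \eqref{cocycle}, we get
\[
|\pa_{y'}\Phi-G_g'(v)y'|\le C_N\|\lambda\|_2 .
\]
So $G_{g_0}'(y+v)=G_g'(v)$ tends to zero on $\R\oplus\cE_0\oplus X$. By averaging over $\Gamma$, it tends to zero on non-invariant test functions too. A weakly convergent subsequence converges strongly in $W^{1,3}$, and its exponentials converge in $L^1$. This is enough to pass to the limit in the Euler equation.
\end{proof}

By \eqref{Phi}, $\Phi$ is small wherever the excess is large compared with $|z|^2$. To locate a saddle point we also need its derivative in the directions which change $z$.

\begin{proposition}\label{p:der}
Let $\zeta\in\cE$ with $|\zeta|=1$. Put $\zeta_i=\zeta(x_i)$ and $\pa_\zeta=\sum\zeta_im_i\pa_{m_i}$. Then
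\[
\pa_\zeta z=-\kappa_0\zeta+O(\e^{1/2}),\qquad\pa_\zeta\Phi=-2\kappa_0\langle z,\zeta\rangle+O(\e^{3/2}).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: an approximation of $\pa_\zeta u$.} Set
\[
Z=\zeta\tilde u+\sum\zeta_i\phi_i\dot V_i=\zeta u+\sum Z_i,\qquad Z_i=\phi_i(\zeta_i\dot V_i-\zeta V_i),\qquad\Psi=\sum\zeta_i\phi_i\dot h_i .
\]
Recall that $\dot V-V=O(r^{-4})$, with the corresponding bounds on derivatives. Also $|\zeta-\zeta_i|\le Cr_i$, and $d_i\le2m_i^{1/3}$ on $B_i$. Hence
\[
\phi_iV_i+|\n Z_i|\le Ch_i^{1/2}\one_{B_i},\qquad|\D Z_i|\le C\om_i^2\one_{B_i}.
\]
On $\cC_j$ we have $Z=\zeta_j\dot V_j+\zeta(u-V_j)+\sum_{i\ne j}Z_i$. Put $\mathfrak b=\n Z-\sum\zeta_j\dot a_j\one_{\cC_j}$. By Lemma \ref{l:geom}(b) and (c),
\[
|\mathfrak b|\le C(|b|+|\tilde u|+\tau)\ \text{ on }S^4,\qquad|\mathfrak b|\le C(|b|+|\tilde u|+m_j^{3/2}s_j^{-4})\ \text{ on }\cC_j .
\]
We have $\|\tilde u\|_{W^{1,4}}\le C\e^{1/2}$ and $\int\om_j^2\le Cm_j$. Lemmas \ref{l:geom}(a) and \ref{l:trace}, together with \eqref{tilde} and \eqref{u3}, now give
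\begin{equation}\label{bZ}
\|\om\mathfrak b\|_2+\|\mathfrak b\|_4+\|Z\|_3\le C\e^{1/2}.
\end{equation}

On $\cC_j$ we have $-\D V_j=h_j+|a_j|^2+O(1)$ and $-\D\dot V_j=\dot h_j+2a_j\cdot\dot a_j+O(1)$. The cores have total measure $o(1)$. Hence, modulo errors which are $O(\e^{1/2})$ in $L^2$,
\begin{equation}\label{LZ}
L_vZ\equiv L_uZ\equiv\sum\zeta_j\dot h_j\one_{\cC_j}+\zeta\Big(h[u]-\sum h_j\one_{\cC_j}\Big)\equiv\Psi-\kappa_0\zeta\equiv\pa_\zeta\chi-\kappa_0\zeta .
\end{equation}
The last two steps use Lemma \ref{l:geom}(d). On the other hand, $L_u\pa_\zeta u=\pa_\zeta\chi+\pa_\zeta z$. Since $(1-\Pi)L_u$ is invertible on $X$ and $|\Pi Z|\le C\e^{1/2}$, we obtain
\[
\|\pa_\zeta u-Z\|+|\pa_\zeta z+\kappa_0\zeta|\le C\e^{1/2}.
\]
This is the first assertion. Also $\|\n\pa_\zeta u\cdot\n\var\|_2\le C\e$, by \eqref{bZ} and Lemma \ref{l:trace}. So \eqref{gradsmall} and \eqref{env} give $\pa_\zeta\Phi=G_g'(v)Z+O(\e^{3/2})$.

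\emph{Step 2: evaluation of $G_g'(v)Z$.} We compute the terms of \eqref{grad} up to $O(\e^{3/2})$. By \eqref{bZ}, the term $\cK'(v)Z$ is of that size, and by Lemma \ref{l:geom}(e),
\[
\int A(\n v,\n Z)=\sum\zeta_j\int A(a_j,\dot a_j)+O(\e^{3/2}).
\]
Next, $\eta=(\kappa-\rho)+(\chi-H_0)+L_u\var-|\n\var|^2$ and $\|\chi-H_0\|_1=o(1)$. By \eqref{PiL}, $\int\eta\zeta=\langle z,\zeta\rangle+O(\e^2)$. So \eqref{LZ} gives
\[
\int\eta L_vZ=-\kappa_0\langle z,\zeta\rangle+\sum\zeta_j\int\kappa\dot h_j+\int(h[v]-H_0)\Psi+O(\e^{3/2}).
\]
By \eqref{Y} and \eqref{bZ}, $\int Y\cdot\mathfrak b=O(\e^{3/2})$. After an integration by parts, it remains to integrate
\[
\n\Psi\cdot\n v-\Psi(|\n v|^2+H_0)-\sum\zeta_j\,Y\cdot\dot a_j\one_{\cC_j}.
\]

Outside the cores this expression is $O(\tau^4+|b_v|^4)$. On $\cC_j$, by Lemma \ref{l:geom}(b), the summands of $\Psi$ with $i\ne j$ contribute at most
\[
C\tau_j^3(\om_j+|b_v|)+Cm_j^3s_j^{-8}(\om_j^2+|b_v|^2).
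\]
The integral of this over $\cC_j$ is at most $Cm_j^4s_j^{-8}+C\int_{\cC_j}|b_v|^4$, and the sum over $j$ is $O(\e^2)$.

For the summand $i=j$, differentiate \eqref{first} and the definition of $e_j$:
\begin{gather*}
\n\dot h_j-2\dot h_ja_j=2h_j\dot a_j+2\theta|a_j|^2\dot a_j+4\theta(a_j\cdot\dot a_j)a_j,\\
\tfrac12\dot e_j=\n\dot h_j\cdot a_j-\dot h_j(|a_j|^2+h_j).
\end{gather*}
By the first formula, the terms linear in $b_v$ cancel. By the second, what is left on $\cC_j$ is $\frac12\zeta_j\dot e_j+O(\om^2|b_v|^2+|b_v|^4)$. Extending the integrals of $\dot e_j$ from $\cC_j$ to $S^4$ costs $O(\int\tau^4)$ in total. Altogether,
\[
\tfrac12G_g'(v)Z=-\kappa_0\langle z,\zeta\rangle+\tfrac12\sum\zeta_j\int\big(\dot e_j+2\kappa\dot h_j-2A(a_j,\dot a_j)\big)+O(\e^{3/2}).
\]
The sum is $o(1)$ by \eqref{single}.
\end{proof}

\subsection{A retraction argument}
We first show that $\cO$ contains configurations with very small excess and nearly prescribed $z$.

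\begin{lemma}\label{l:disc}
Let $\e$ be small and $k\geq k(\e)$. For some $N$ there is a continuous map $z'\mapsto p(z')\in\cO$, defined on $\mathbb D=\{z'\in\cE:|z'|\le\frac34\e\}$, along which $\cX\le\e^2$ and $|z-z'|\le\e/8$.
\end{lemma}

\begin{proof}
Here $\Gamma$ is fixed, constants may depend on it, and we let a mesh size $d$ tend to zero. Take $y=0$ and $t_i=0$. Let $\{x_i\}$ be a maximal $d$-separated union of free $\Gamma$-orbits. The points with non-trivial stabilizer lie in finitely many proper subspheres, so every point of $S^4$ is within $Cd$ of some $x_i$. Define $m_i\approx d^4$ by requiring $4\pi^2m_i$ to be the integral of $\kappa_0-z'$ over the Voronoi cell of $x_i$. Then $\Omega_i\supset B(x_i,cd)$, so $\cD=O(d^4)$.

Let $\psi_i=\phi(2r_i/d)$, and write
\[
-\D(\psi_iV_i)=\psi_i(h_i+|a_i|^2)-f_i .
\]
The $f_i$ are uniformly bounded and have disjoint supports. By \eqref{id1}, $\int f_i=4\pi^2m_i(1+O(d))$. Hence $\sum f_i\to\kappa_0-z'$ weakly-$*$ in $L^\infty$. Let $U_0$ have mean zero and solve $-\D U_0=\sum f_i-\kappa_0+z'$ up to an additive constant. Then $U_0\to0$ in $C^1$.

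For $U=U_0+\sum\psi_iV_i$ we get $\|\n U-a\|_\infty\to0$ and $\Pi U\to0$. Since $\|\om\|_2$ is bounded, the excess of $U-\Pi U$ tends to zero, and
\[
\|h[U-\Pi U]-\chi+\kappa_0-z'\|_2\to0 .
\]
All of this is uniform in $z'$. Correcting $U-\Pi U$ to a solution of \eqref{ansatz} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Fix $\e\ll\e_0$, then $\Gamma$ of large order, then $N$ as in Lemma \ref{l:disc}. By \eqref{Phi}, there is a constant $C_1=C_1(\theta)$ such that $p(\mathbb D)$ lies in
\[
\cR=\{p\in\cO:\ |z|\le\e,\ \ \Phi\ge\Phi_*-C_1\e^2\}.
\]
By the upper bound in \eqref{Phi}, $\Phi$ is bounded on $\cR$ and $\cX\le C\e^2$ there.

The set $\cR$ is complete. Indeed, a Cauchy sequence $p_l\in\cR$ has a limit $p$ with positive masses. By \eqref{distinct} the triples of $p$ are distinct. The functions $u_{p_l}$ solve \eqref{ansatz} at $p$ with errors tending to zero and with excess $O(\e^2)$. Hence $p\in\cO$, and so $p\in\cR$.

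We claim that $\inf_{\cR}|\n\Phi|=0$. Suppose not. Let $\vartheta=\vartheta(|z|)\in[0,1]$ be smooth, equal to $0$ for $|z|\le\e/4$ and to $1$ for $|z|\ge\e/2$. Near $\cR$, consider the bounded smooth vector field
\[
(1-\vartheta)\frac{\n\Phi}{|\n\Phi|}+\vartheta\,\pa_\zeta,\qquad\zeta=-\frac z{|z|}.
\]
Apply Proposition \ref{p:der} with $C\e$ in place of $\e$. Along the flow in $\cR$, the function $\Phi$ increases at a rate bounded away from zero. So does $|z|$, wherever $|z|\ge\e/2$.

Since $\cR$ is complete and $\Phi$ is bounded on it, every trajectory starting in $p(\mathbb D)$ reaches $\{|z|=\e\}$ in finite time. It does so transversally. The value of $z$ at that moment therefore defines a continuous map from $\mathbb D$ to $\cE\setminus\{0\}$. Trajectories starting in $p(\pa\mathbb D)$ keep $|z|\ge\e/2$. So on $\pa\mathbb D$ this map is homotopic, in $\cE\setminus\{0\}$, to the inclusion. This contradicts Brouwer's theorem and proves the claim.

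By Lemma \ref{l:PS}, a sequence of functions $y+v$ with $p\in\cR$ converges in $H^1$ to a critical point $u_\infty$ of $G_{g_0}$. Then $w=\nu u_\infty$ is a smooth critical point of $F$. By \eqref{u3}, $\|w\|_2\le C\e$. On $\cR$, Lemma \ref{l:geom}(e) gives
\[
\int|\n(y+v)|^2=\Big(\sum m_i\Big)\int_{\R^4}|a_*|^2+O(\e).
\]
Integrating \eqref{ansatz} and using \eqref{id1} gives $4\pi^2\sum m_i=\frac83\pi^2\kappa_0+O(\e)$. Hence
\[
\int|\n w|^2\,dv_{g_0}=c_\beta+O(\e),\qquad c_\beta=\frac{4\nu}3\int_{\R^4}|\n V|^2 .
\]
As $\e$ is arbitrary, the theorem follows.
\end{proof}

\section{The case $\beta<-1$}\label{s:B}

Now $\theta>1$. Regard $S^4$ as the unit sphere in the space of traceless symmetric $3\times3$ matrices, on which $SO(3)$ acts by conjugation. The orbits are parametrized by their distance $s\in[0,\pi/3]$ from a singular orbit. Their volume is proportional to $\sin3s$, and $-\mathrm{Id}$ acts by $s\mapsto\pi/3-s$. Put
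\[
t=\log\tan\frac{3s}2,\qquad\mathsf s=\sin3s=\frac1{\cosh t},\qquad\mathsf c=\cos3s=-\tanh t .
\]
For $w=w(t)$ and $v=w'$ we have $|\n w|^2=9v^2/\mathsf s^2$ and $\D w=9v'/\mathsf s^2$. The volume element is a multiple of $\mathsf s^2dt$. With the normalization $\fint e^{4w}=1$, varying $F$ with respect to $v$ gives
\begin{equation}\label{ode}
(\theta-1)(v''-2\mathsf cv')+2\mathsf cv^2+2v^3=\mathsf s^2\Big(\frac{4+2\theta}9\,v+\frac{2\theta}{27}(\mathcal M-1+\mathsf c)\Big),
\end{equation}
where $\mathcal M(t)=\int_{-\infty}^te^{4w}\mathsf s^2$.

Suppose that $w$ solves \eqref{ode} on $(-\infty,0]$, that $v,v'=O(e^{2t})$, and that
\begin{equation}\label{bc}
v(0)=0,\qquad\mathcal M(0)=1 .
\end{equation}
Its even extension solves \eqref{ode} on $\R$, satisfies the normalization, and lies in $W^{2,\infty}(S^4)$. The boundary terms at $t=\pm\infty$ in the first variation vanish. So $w$ is critical among invariant functions. By averaging it is a critical point of $F$, and hence it is smooth.

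\begin{proof}[Proof of Theorem \ref{ThmB}]
Replace $\mathcal M$ by $\min(\mathcal M,2)$ in \eqref{ode}. This does not affect solutions satisfying \eqref{bc}. For $\mu>0$ and $b\ge0$, put $\tilde t=t-\log\mu$ and consider the solution with
\[
v\sim e^{2\tilde t}\ \text{ as }t\to-\infty,\qquad e^{4w}=b\mu^{-2}\exp\Big(4\int_{-\infty}^tv\Big),
\]
where $b=0$ means $\mathcal M\equiv0$. In the variable $\tilde t$ the coefficients extend to $\mu=0$, because $\mathsf s/\mu=2e^{\tilde t}/(1+\mu^2e^{2\tilde t})$. Near $-\infty$ the equation has the form $v''-2v'=O(e^{4\tilde t})$. The contraction principle gives a unique solution, continuous in $(\mu,b)\in[0,1]\times[0,\infty)$.

Let
\[
\mathcal H=1+\frac{\theta-1}2v'^2+\frac12v^4+\frac23\mathsf cv^3\approx1+v'^2+v^4 .
\]
Then
\begin{equation}\label{H}
\mathcal H'=2(\theta-1)\mathsf cv'^2+O(\mathsf s^2\mathcal H^{3/4}).
\end{equation}
So solutions exist up to $t=0$. Since $\mathsf c\ge0$ for $t\le0$, the quantity $\mathcal H^{1/4}$ decreases by at most $C$ on any subinterval of $(-\infty,0]$.

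For $\mu=0$ the equation is $(\theta-1)(v''-2v')+2v^2+2v^3=0$, whatever $b$ is, and $\mathcal H$ increases strictly from the value $1$. If $\mathcal H$ stayed bounded, the solution would approach an equilibrium. The equilibria $v=0$ and $v=-1$ have $\mathcal H\le1$, so in fact $\mathcal H\to\infty$. Fix $b_0$ so large that this limiting solution, with $b=b_0$, has $\mathcal M>1$ at $\tilde t=0$.

By continuous dependence and \eqref{H}, the following hold for small $\mu>0$ and $b\in[0,b_0]$:
\begin{itemize}
\item at $t=0$, we have $\mathcal M=0$ if $b=0$, and $\mathcal M>1$ if $b=b_0$;
\item the vector $(v',v)$ does not vanish on $(-\infty,0]$;
\item at $t=-1$, we have $\lambda:=\mathcal H^{1/4}\to\infty$ as $\mu\to0$, uniformly in $b$.
\end{itemize}
Along any sequence with $\mu\to0$, the functions $\sigma\mapsto\lambda^{-1}v(-1+\sigma/\lambda)$ subconverge to a non-zero solution of $(\theta-1)v''+2v^3=0$. Such a solution is periodic and changes sign. So the number of zeros of $v$ in $[-1,0]$ and $\max_{[-1,0]}|v|$ both tend to infinity, uniformly in $b$.

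Let $\Theta(\mu,b)$ be the argument of $(v',v)$ at $t=0$, continued from its limit $\arctan\frac12$ at $t=-\infty$. It is continuous in $(\mu,b)$. The argument increases through every multiple of $\pi$, so $\Theta\to\infty$ uniformly as $\mu\to0$. Given a small $\mu_1$, choose an integer $n$ with $\Theta(\mu_1,\cdot)<n\pi$. Then choose $\mu_2<\mu_1$ with $\Theta(\mu_2,\cdot)>n\pi$.

By the Poincar\'e--Miranda theorem, the map $(\Theta-n\pi,\ \mathcal M(0)-1)$ has a zero in $[\mu_2,\mu_1]\times[0,b_0]$. There $b>0$ and \eqref{bc} holds, so we obtain a critical point. Letting $\mu_1\to0$ gives critical points with $\|\n w\|_\infty\to\infty$.
\end{proof}

\end{document}
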